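\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title[Volume growth and nonuniform lattices]{Short proofs on volume growth and nonuniform lattices in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A negatively curved manifold of finite volume has two natural growth rates: that of the volume of balls in its universal cover, and that of the orbits of its fundamental group. Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS1} discovered that they may differ, and found a sharp condition on the cusps under which they agree. The purpose of this note is to give short proofs of both results.

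Let $X$ be a complete, simply connected Riemannian manifold of dimension $N\geq 2$, with sectional curvature $-b^2\leq K_X\leq -a^2<0$. By a \emph{lattice} we mean a discrete, torsion free group $\G$ of isometries such that $M=X/\G$ has finite volume. Write $v_X(x,R)$ for the volume of the ball $B(x,R)$ and, for a discrete group $G$ of isometries, put
$$v_G(x,R)=\#\{g\in G: d(x,gx)\leq R\}.$$
The \emph{volume entropy} of $X$, and the \emph{critical exponent} and \emph{lower critical exponent} of $G$, are
$$\omega(X)=\limsup_{R\to\infty}\frac{\ln v_X(x,R)}{R},$$
$$\delta(G)=\limsup_{R\to\infty}\frac{\ln v_G(x,R)}{R},\qquad
\delta^-(G)=\liminf_{R\to\infty}\frac{\ln v_G(x,R)}{R}.$$
None of them depends on $x$, and the Poincar\'e series $P_G(s,x)=\sum_{g\in G}e^{-sd(x,gx)}$ converges for $s>\delta(G)$. For small $r>0$ the balls $B(\g x,r)$, $\g\in\G$, are disjoint, so that
\begin{equation}\label{easy}
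v_\G(x,R)\,v_X(x,r)\leq v_X(x,R+r),\qquad\text{whence}\qquad \delta(\G)\leq\omega(X).
\end{equation}

Equality holds when $M$ is compact, and the common value is then the topological entropy of the geodesic flow \cite{M}. It also holds for lattices of rank one symmetric spaces, for instance by the counting results of \cite{EM}. In general it fails.

\begin{theo}\label{example}
Let $\epsilon>0$. Every noncompact hyperbolic manifold of finite volume, of any dimension $N\geq2$, carries a complete metric of finite volume, with curvature $-b^2\leq K\leq-a^2<0$ and $b^2/a^2\leq 4+\epsilon$, whose universal cover $X$ and fundamental group $\G$ satisfy
$$\delta(\G)<\omega(X).$$
\end{theo}

For the thrice punctured sphere this is \cite[Theorem 1.1]{DPPS1}, with the pinching obtained there; the extension to higher dimensions is asserted in that paper without proof.

The gap comes from parabolic subgroups of irregular growth. Following \cite{DPPS1}, call $\G$ \emph{parabolically $1/2$-pinched} if $\delta(\cP)\leq 2\delta^-(\cP)$ for each maximal parabolic subgroup $\cP$ of $\G$. The main result is the following one \cite[Theorem 1.2]{DPPS1}.

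\begin{theo}\label{main}
If $\G$ is a parabolically $1/2$-pinched lattice of $X$, then $\omega(X)=\delta(\G)$, and the upper limit defining $\omega(X)$ is a limit.
\end{theo}

Say that $M$ is \emph{asymptotically $1/4$-pinched} if, for every $\epsilon>0$, its curvature outside some compact set lies in an interval $[-\beta^2,-\alpha^2]$ with $0<\alpha\leq\beta$ and $\beta^2\leq(4+\epsilon)\alpha^2$. Theorem \ref{main} then gives \cite[Corollary 1.3]{DPPS1}:

\begin{coro}\label{quarter}
If $\G$ is a lattice of $X$ and $X/\G$ is asymptotically $1/4$-pinched, then $\omega(X)=\delta(\G)$.
\end{coro}

The proof of Theorem \ref{main} in \cite{DPPS1} approximates the geodesics of a horoball by broken ones, bounds the intrinsic curvature of horospheres, estimates from both sides the volume of a ball inside a horoball, and convolves the result with $v_\G$, using suitable coset representatives. The later paper \cite{DPPS3} shortens the third step, by integrating over a fundamental domain of the parabolic group, and keeps the same scheme. These methods yield finer information on $v_X$, which we do not try to recover. For Theorem \ref{main} they can be avoided. We bound the integral $\int_Xe^{-sd(o,y)}dy$ by a product of three convergent series, using only the triangle inequality. Beyond the standard description of the cusps, negative curvature enters through a single packing argument.

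Several ideas are borrowed. The integral above appears in the introduction of \cite{DPPS1}, where it is used for uniform lattices. Proposition \ref{packing} is a version of \cite[Proposition 3.2]{DPPS1}, and the threshold in Proposition \ref{horoball} is the one found in \cite[Corollary 3.5]{DPPS1} and \cite[\S2]{DPPS3}. For Theorem \ref{example} we follow \cite{DPPS1} in making the curvature oscillate far out in one cusp, with a warping function of the form $e^{-t\varphi(t)}$. Taking $\varphi$ periodic in $\ln t$ removes the need for the convex interpolation lemmas of that paper. In place of its ping-pong argument we cut geodesics at their deep excursions into the cusp. This device comes from \cite[\S3]{DPPS2}, which adapts \cite{DOP}; we apply it to the geodesics of the perturbed metric, where the lengths of the pieces add up exactly.

Section 2 contains a contraction estimate for the radial flow. Section 3 treats one horoball, and Section 4 deduces Theorem \ref{main} and Corollary \ref{quarter}. Section 5, which can be read on its own, proves Theorem \ref{example}.

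\medskip
\noindent{\bf Notations.} We write $dy$ for the Riemannian measure, and $c$ for positive constants which may change from line to line. Rescaling the metric multiplies all the exponents by the same factor, so in Sections 2--4 we assume $a=1$.

\section{Contraction along the radial flow}

Let $\cH$ be a closed horoball centered at $\xi\in X(\infty)$. The \emph{radial flow} $\psi_t$ moves each point a distance $t$ towards $\xi$. Every point of $\cH$ is uniquely of the form $\psi_t(y)$ with $y\in\partial\cH$ and $t\geq0$, and we call $t$ its \emph{height}. The height is the restriction to $\cH$ of a Busemann function, which is $1$-Lipschitz on $X$. The next estimate is classical.

\begin{lem}\label{contraction}
For $x,y\in\partial\cH$ and $t\geq0$, we have $d(\psi_tx,\psi_ty)\leq e^{d(x,y)/2-t}$.
\end{lem}

\begin{proof}
In the upper half-plane model of $\HH^2$, with $\xi=\infty$, two points with the same ordinate $h$ and at Euclidean distance $w$ satisfy $\sinh(d/2)=w/2h$, and the radial flow multiplies $h$ by $e^t$. So in $\HH^2$ there is equality in
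\begin{equation}\label{sinh}
\sinh\tfrac12d(\psi_tx,\psi_ty)\leq e^{-t}\sinh\tfrac12d(x,y).
\end{equation}
In $X$, apply the CAT$(-1)$ inequality \cite{BH} to the triangle with vertices $x$, $y$, $z=\psi_u(x)$, and to the points at distance $t$ from $x$ and $y$ on the sides $[x,z]$ and $[y,z]$. As $u\to\infty$ these points tend to $\psi_tx$ and $\psi_ty$. Since $d(x,z)-d(y,z)\to0$, the comparison triangles converge to a triangle of $\HH^2$ with one ideal vertex and the other two on a horocycle centered at it. This proves (\ref{sinh}). Conclude with $r\leq2\sinh(r/2)\leq e^{r/2}$.
\end{proof}

\section{Ample parabolic groups and the volume of horoballs}

Let $\cP$ be a discrete, torsion free group of isometries which preserves $\cH$ and is \emph{ample}, that is, cocompact on $\partial\cH$. Choose a bounded Borel set $\cC\subset\partial\cH$ whose $\cP$-translates partition $\partial\cH$, and a point $x\in\cC$. Put $D=\diam\cC$ and $|p|=d(x,px)$. For integers $n\geq0$, let
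$$E_n=\bigcup_{n\leq t<n+1}\psi_t(\cC),\qquad V_n=\vol E_n .$$
The cells $pE_n$, for $p\in\cP$ and $n\geq0$, partition $\cH$. A point $y\in pE_n$ has height at least $n$ and lies within $n+1+D$ of $px$. Hence
\begin{equation}\label{two}
d(x,y)\geq n\qquad\text{and}\qquad d(x,y)\geq|p|-n-1-D\qquad(y\in pE_n).
\end{equation}

\begin{prop}\label{packing}
There is $c>0$ such that, for all $n$,
$$v_\cP(x,2n)\,V_n\leq c\qquad\text{and}\qquad v_\cP(x,2n+2+D)\,V_n\geq 1/c .$$
Consequently, the upper and lower limits of $-\frac1n\ln V_n$ are $2\delta(\cP)$ and $2\delta^-(\cP)$.
\end{prop}

\begin{proof}
If $|p|\leq2n$ and $y\in p\cC$, then $d(x,y)\leq2n+D$, so $d(\psi_nx,\psi_ny)\leq e^{D/2}$ by Lemma \ref{contraction}. Thus the disjoint cells $pE_n$ with $|p|\leq 2n$ all lie in $B(\psi_nx,e^{D/2}+1)$.

Conversely, the points of $B(\psi_{n+1/2}\,x,1/2)$ have height between $n$ and $n+1$ and lie within $n+1$ of $x$. By (\ref{two}), this ball is covered by the cells $pE_n$ with $|p|\leq2n+2+D$.

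By the Bishop--G\"unther theorem \cite{GHL}, the volume of a ball of $X$ of given radius lies between two positive constants independent of its center. Both inequalities follow.
\end{proof}

Only the first inequality is needed for Theorem \ref{main}. The second one serves for Corollary \ref{quarter}.

\begin{prop}\label{horoball}
If $s>\delta(\cP)$ and $s>2(\delta(\cP)-\delta^-(\cP))$, then
$$\int_\cH e^{-sd(x,y)}dy<\infty.$$
\end{prop}

\begin{proof}
Choose $\sigma\in(\delta(\cP),s)$ so close to $\delta(\cP)$ that $2\sigma-s<2\delta^-(\cP)$. Adding the two inequalities (\ref{two}) with weights $s-\sigma$ and $\sigma$ gives
$$s\,d(x,y)\geq\sigma|p|-(2\sigma-s)n-\sigma(1+D)\qquad(y\in pE_n).$$
Summing over the cells and using Proposition \ref{packing}, we get
$$\int_\cH e^{-sd(x,y)}dy\leq c\,\Bigl(\sum_{p\in\cP}e^{-\sigma|p|}\Bigr)\Bigl(\sum_{n\geq0}\frac{e^{(2\sigma-s)n}}{v_\cP(x,2n)}\Bigr).$$
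The first series converges because $\sigma>\delta(\cP)$, and the second because $2\sigma-s<2\delta^-(\cP)$.
\end{proof}

\section{Volume growth in the presence of a lattice}

Let $\G$ be a lattice of $X$. We use the standard description of its cusps \cite{E,B}. There are closed horoballs $\cH_1,\dots,\cH_l$, with $l=0$ if $\G$ is uniform, such that:
\begin{itemize}
\item the horoballs $\g\cH_i$ are pairwise disjoint or equal;
\item their stabilizers in $\G$ are the maximal parabolic subgroups of $\G$, and the stabilizer $\cP_i$ of $\cH_i$ is cocompact on $\partial\cH_i$;
\item $\G$ is cocompact on the complement $X_0$ of their interiors.
\end{itemize}
Fix $o\in X_0$ and $\Delta>0$ such that the ball $B=B(o,\Delta)$ satisfies $X_0\subset\G B$ and $\partial\cH_i\subset\cP_iB$ for all $i$. Put $Y=B\cup\cH_1\cup\dots\cup\cH_l$.

\begin{prop}\label{entry}
For every $s>0$,
$$\int_Xe^{-sd(o,y)}dy\leq e^{2s\Delta}\,P_\G(s,o)\int_Ye^{-sd(o,y)}dy.$$
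\end{prop}

\begin{proof}
For each $y\in X$ there is $\g\in\G$ such that $y\in\g Y$ and the segment $[o,y]$ meets $\g B$. This is clear if $y\in X_0$. Otherwise $y$ is interior to some $\g\cH_i$ and $o$ is not. Then $[o,y]$ meets $\g\partial\cH_i\subset\g\cP_iB$, and it suffices to replace $\g$ by a suitable element of $\g\cP_i$.

Taking $z\in[o,y]\cap\g B$, we find
$$d(o,y)=d(o,z)+d(z,y)\geq d(o,\g o)+d(\g o,y)-2\Delta.$$
Therefore, for all $y\in X$,
$$e^{-sd(o,y)}\leq e^{2s\Delta}\sum_{\g\in\G}e^{-sd(o,\g o)}\,e^{-sd(\g o,y)}\,{\bf 1}_{\g Y}(y).$$
Now integrate with respect to $y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $s>\delta(\G)$. For each $i$, the pinching hypothesis gives
$$s>\delta(\cP_i)\geq2(\delta(\cP_i)-\delta^-(\cP_i)).$$
By Proposition \ref{horoball}, the function $e^{-sd(o,\cdot)}$ is integrable on each $\cH_i$, since a change of base point only costs a bounded factor. By Proposition \ref{entry}, it is integrable on $X$. As
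$$v_X(o,R)\leq e^{sR}\int_Xe^{-sd(o,y)}dy,$$
we get $\omega(X)\leq s$. Together with (\ref{easy}), this proves $\omega(X)=\delta(\G)$.

Finally, Roblin \cite{R} proved that $\delta^-(G)=\delta(G)$ for every nonelementary discrete group $G$ of isometries of $X$. So (\ref{easy}) also gives $\liminf\frac1R\ln v_X(o,R)\geq\delta(\G)$, and $\omega(X)$ is a limit.\qed

\subsection{Proof of Corollary \ref{quarter}}
Apply Section 3 to $\cH=\cH_i$ and $\cP=\cP_i$. Given $\epsilon>0$, there is an integer $m$ such that the curvature at the points of $\cH$ of height at least $m$ lies in $[-\beta^2,-\alpha^2]$, with $\beta^2\leq(4+\epsilon)\alpha^2$. At such a point, $d\psi_t$ multiplies the length of any vector tangent to the horosphere by a factor between $e^{-\beta t}$ and $e^{-\alpha t}$, for $t\geq 0$. This is the comparison theorem for stable Jacobi fields \cite{HIH}, which involves only the curvature along the ray to $\xi$. Since $\psi_n(E_m)=E_{m+n}$, we obtain
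$$e^{-(N-1)\beta n}\leq V_{m+n}/V_m\leq e^{-(N-1)\alpha n}.$$
By Proposition \ref{packing},
$$(N-1)\alpha\leq2\delta^-(\cP)\leq2\delta(\cP)\leq(N-1)\beta,$$
so $\delta(\cP)\leq\sqrt{4+\epsilon}\;\delta^-(\cP)$. Letting $\epsilon\to0$ shows that $\G$ is parabolically $1/2$-pinched, and Theorem \ref{main} applies.\qed

\section{A cusp which outgrows the lattice}

We now prove Theorem \ref{example}. Let $\G$ be a nonuniform lattice of $\HH^N$. Write $\HH^N=\R^{N-1}\times\R$, with metric $g_0=e^{-2t}dx^2+dt^2$ and distance $d_0$, in such a way that $\cH=\{t\geq0\}$ is one of the horoballs of Section 4. Its stabilizer $\cP$ preserves $t$ and acts on the variable $x$ as a discrete cocompact group of Euclidean isometries. Let $o=(0,0)$.

Fix $\lambda$ with $2<\lambda<\sqrt{4+\epsilon}$, and then $\eta\in(0,1/4)$ so small that
$$a^2:=(1-\eta)^2-\eta\qquad\text{and}\qquad b^2:=(\lambda+\eta)^2+\eta$$
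satisfy $b^2\leq(4+\epsilon)a^2$. Choose $L>0$ and a smooth function $u:\R\to[1,\lambda]$ which equals $1$ on $(-\infty,0]$, is $2L$-periodic on $[0,\infty)$, and satisfies
$$u(L)=\lambda,\qquad |u'|\leq\eta,\qquad|u''|\leq\eta .$$
Such a function is obtained by stretching a fixed one with the first three properties. For $T\geq2$, put
$$\phi(t)=t\,u\bigl(\ln(t/T)\bigr),\qquad g_T=e^{-2\phi(t)}dx^2+dt^2\quad\text{on }\cH .$$
Then $t\leq\phi(t)\leq\lambda t$, and $\phi(t)=t$ for $t\leq T$. Transport $g_T$ by $\G$ to the translates of $\cH$, and keep $g_0$ elsewhere. This defines a smooth $\G$-invariant metric $g_T\leq g_0$. We call $X_T$ the resulting manifold and $d_T$ its distance. The quotient $X_T/\G$ has finite volume, and it is complete because $t$ is still proper and $1$-Lipschitz on the modified end.

By the curvature formula for warped products \cite{BO}, each sectional curvature of $g_T$ in $\cH$ lies between $-\phi'^2$ and $-\phi'^2+\phi''$. Now $\phi'=u+u'$ and $\phi''=(u'+u'')/t$, where $u$ and its derivatives are evaluated at $\ln(t/T)$. Hence $1-\eta\leq\phi'\leq\lambda+\eta$ and $|\phi''|\leq\eta$, and the curvature of $X_T$ lies in $[-b^2,-a^2]$.

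Since $\lambda>2$, the number
$$\omega_0:=(N-1)\,\frac{\lambda e^L-1}{2e^L-1}$$
is greater than $(N-1)\lambda/2$. It does not depend on $T$, so Theorem \ref{example} follows from the next two propositions, applied with any $s$ strictly between $(N-1)\lambda/2$ and $\omega_0$.

\begin{prop}
For every $T\geq2$, we have $\omega(X_T)\geq\omega_0$.
\end{prop}

\begin{proof}
For an integer $k\geq 0$, let $\tau=Te^{2kL}$ and $r=e^L\tau$, so that $\phi(\tau)=\tau$ and $\phi(r)=\lambda r$. Consider the box
$$\{(x,t):\ |x|\leq e^{\lambda r},\ \tau-1\leq t\leq\tau\}.$$
One reaches any of its points from $o$ by going up to height $r$, moving horizontally for a length at most $1$, and going down. So the box lies in $B(o,2r-\tau+3)$. As $\phi$ is increasing, its volume is at least $c\,e^{(N-1)(\lambda r-\tau)}$. Let $k\to\infty$.
\end{proof}

\begin{prop}
Let $s>(N-1)\lambda/2$. If $T$ is large enough, the critical exponent of $\G$ on $X_T$ is at most $s$.
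\end{prop}

\begin{proof}
Fix a compact set $\cC\subset\partial\cH$ with $o\in\cC$ and $\cP\cC=\partial\cH$. For $p\in\cP$, let $\ell(p)$ be the infimum of the $g_T$-lengths of the paths in $\cH$ which join $\cC$ to $p\cC$ and reach height $T$. Put
$$Q=\sum_{\g\in\G}e^{-sd_0(\cC,\g\cC)},\qquad S_T=\sum_{p\in\cP}e^{-s\ell(p)}.$$
The sum $Q$ does not depend on $T$, and it is finite by (\ref{easy}), because $s>N-1=\omega(\HH^N)$.

Clearly $\ell(p)\geq2T$. A path in $\cH$ of length less than $n$ with both ends on $\partial\cH$ stays below height $n/2$. Since $\phi(t)\leq\lambda t$, its ends are at Euclidean distance at most $ne^{\lambda n/2}$. Hence at most $c\,(ne^{\lambda n/2})^{N-1}$ elements $p$ satisfy $\ell(p)<n$, with $c$ independent of $T$ and $n\geq 1$. Thus
$$S_T\leq c\sum_{n>2T}(ne^{\lambda n/2})^{N-1}e^{-s(n-1)},$$
which tends to $0$ as $T\to\infty$. Take $T$ so large that $QS_T<1$.

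Let $\g\in\G$, and consider the $g_T$-geodesic from $o$ to $\g o$. Call \emph{excursion} the closure of a maximal subarc which lies in the interior of a translate of $\cH$ and reaches height $T$ there. Each excursion has length at least $2T$, so there are finitely many, say $[z_1,z_2],\dots,[z_{2k-1},z_{2k}]$ in this order, with $k\geq0$. Put $z_0=o$ and $z_{2k+1}=\g o$.

Choose $\sigma_j\in\G$ with $z_j\in\sigma_j\cC$, taking $\sigma_0=1$ and $\sigma_{2k+1}=\g$. The two ends of an excursion lie on the same translate of $\partial\cH$, so we can arrange that $p_j:=\sigma_{2j-1}^{-1}\sigma_{2j}$ belongs to $\cP$. With $\g_j:=\sigma_{2j}^{-1}\sigma_{2j+1}$, we have
$$\g=\g_0\,p_1\g_1\cdots p_k\g_k .$$
The $j$-th excursion has length at least $\ell(p_j)$. The arc $[z_{2j},z_{2j+1}]$ stays in the region where $g_T=g_0$, so it has length at least $d_0(\cC,\g_j\cC)$. Therefore
$$d_T(o,\g o)\geq\sum_{j=0}^kd_0(\cC,\g_j\cC)+\sum_{j=1}^k\ell(p_j).$$
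Since the word $(\g_0,p_1,\dots,p_k,\g_k)$ determines $\g$, we conclude that
\[\sum_{\g\in\G}e^{-sd_T(o,\g o)}\leq\sum_{k\geq0}Q^{k+1}S_T^k<\infty.\qedhere\]
\end{proof}

\noindent{\bf Remark.} By the proof of Corollary \ref{quarter}, these examples satisfy $\delta(\cP)\leq\sqrt{4+\epsilon}\;\delta^-(\cP)$ for all maximal parabolic subgroups. So the constants $1/2$ in Theorem \ref{main} and $1/4$ in Corollary \ref{quarter} are optimal in every dimension.

\begin{thebibliography}{99}
\bibitem{BO} {\sc Bishop R.L., O'Neill B.} {\em Manifolds of negative curvature}, Trans. Amer. Math. Soc. {\bf 145} (1969), 1--49.
\bibitem{B} {\sc Bowditch B.H.} {\em Geometrical finiteness with variable negative curvature}, Duke Math. J. {\bf 77} (1995), 229--274.
\bibitem{BH} {\sc Bridson M.R., Haefliger A.} {\em Metric spaces of non-positive curvature}, Springer (1999).
\bibitem{DOP} {\sc Dal'bo F., Otal J.-P., Peign\'e M.} {\em S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. {\bf 118} (2000), 109--124.
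\bibitem{DPPS1} {\sc Dal'bo F., Peign\'e M., Picaud J.-C., Sambusetti A.} {\em On the growth of nonuniform lattices in pinched negatively curved manifolds}, J. Reine Angew. Math. {\bf 627} (2009), 31--52; arXiv:0902.2315.
\bibitem{DPPS2} {\sc Dal'bo F., Peign\'e M., Picaud J.-C., Sambusetti A.} {\em Convergence and counting in infinite measure}, Ann. Inst. Fourier {\bf 67} (2017), 483--520; arXiv:1503.03895.
\bibitem{DPPS3} {\sc Dal'bo F., Peign\'e M., Picaud J.-C., Sambusetti A.} {\em Asymptotic geometry of negatively curved manifolds of finite volume}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 52} (2019), 1459--1485; arXiv:1503.03971.
\bibitem{E} {\sc Eberlein P.} {\em Lattices in spaces of nonpositive curvature}, Ann. of Math. {\bf 111} (1980), 435--476.
\bibitem{EM} {\sc Eskin A., McMullen C.} {\em Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. {\bf 71} (1993), 181--209.
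\bibitem{GHL} {\sc Gallot S., Hulin D., Lafontaine J.} {\em Riemannian geometry}, Universitext, Springer.
\bibitem{HIH} {\sc Heintze E., Im Hof H.-C.} {\em Geometry of horospheres}, J. Differential Geom. {\bf 12} (1977), 481--491.
\bibitem{M} {\sc Manning A.} {\em Topological entropy for geodesic flows}, Ann. of Math. {\bf 110} (1979), 567--573.
\bibitem{R} {\sc Roblin T.} {\em Sur la fonction orbitale des groupes discrets en courbure n\'egative}, Ann. Inst. Fourier {\bf 52} (2002), 145--151.
\end{thebibliography}

\end{document}
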